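\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\kil}{\mathrm{Kill}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vl}{^{\mathrm{v}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
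\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Isometries of Patterson-Walker metrics]{Isometries of Patterson-Walker metrics\\ and Legendre duality of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isometries, global and local, between the Patterson-Walker metrics of two arbitrary torsion-free connections. This extends the description of the $3$-graded Lie algebra of Killing vector fields to the full isometry group and beyond. Besides lifts of affine maps and Killing flows, exactly one more type of map is needed: a symmetric Legendre transformation, which exchanges a vector bundle with its dual. We deduce that the Patterson-Walker metric determines the base manifold up to diffeomorphism, and that it determines the connection up to isomorphism when the base is compact. In dimension $n$, at most $2^{n-1}$ non-isomorphic connections share a Patterson-Walker metric, and this bound is attained. We also classify local isometries of modified Patterson-Walker metrics and global conformal maps of unmodified ones.
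\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A torsion-free connection $\nabla$ on a manifold $M$ gives rise to the Patterson-Walker metric \cite{PW} on $T^*M$. In natural coordinates, it reads
\begin{equation}\label{eq:PW}
g_\nabla=2\,\dif p_i\,\dif x^i-2\,p_k\Gamma^k_{ij}\,\dif x^i\dif x^j.
\end{equation}
In the symmetric Cartan calculus of Mou\v{c}ka and Rubio \cite{MR}, this metric takes the place of the canonical symplectic form. Its Killing vector fields are exactly the sums
\begin{equation}\label{eq:Killing}
\alpha\vl+X^c+\pi^h
\end{equation}
of the lifts of a Killing $1$-form $\alpha$, an affine vector field $X$, and a parallel bivector field $\pi$ subject to a curvature condition. This decomposition was obtained by Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik \cite[Thm.~4]{HSSTZ} for connections preserving a volume form. In \cite[Sec.~5.4]{MR}, it is proved for every torsion-free connection and shown to be a Lie algebra grading in degrees $-1,0,1$.

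These results concern one metric and its isometries close to the identity. They leave two questions open. What is the whole isometry group? And when do two connections have isometric Patterson-Walker metrics? The closest result that we know of is due to Derdzinski \cite[Sec.~4]{Der}, who described local isometries under the hypothesis that they map fibres to fibres. He allowed modified metrics $g_\nabla+\pr^*S$, with $S$ a symmetric $2$-form on $M$. For infinitesimal symmetries of such more general metrics, see \cite{Too,HSSZ}.

We answer both questions, with no hypothesis on the connections or on the isometry. The three summands of \eqref{eq:Killing} correspond to three types of maps: the translation $\tau_\alpha$ by a Killing $1$-form, the cotangent lift $\hat f$ of an affine diffeomorphism, and the time-one flow $\sigma_\pi$ of $\pi^h$. The last one is globally defined when $\pi^h$ is complete, in which case we write $\pi\in\X^2_c(M,\nabla)$.

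There is a fourth type. We call a vector bundle structure $M=F\to B$ a linear structure on $(M,\nabla)$ if its Euler vector field is affine. Rank zero is allowed. In Section~\ref{sec:duality}, we equip the manifold $F^*$ with a dual connection $\nabla^\vee$ and construct an isometry $\Lambda_F\colon T^*F\to T^*F^*$. Our main result says that these four types suffice, each being used once.

\begin{customthm}{\ref{thm:main}}
Let $\nabla$ and $\nabla'$ be torsion-free connections on connected manifolds $M$ and $M'$. The isometries $(T^*M,g_\nabla)\to(T^*M',g_{\nabla'})$ are exactly the maps
\[
\hat f\circ\Lambda_F\circ\sigma_\pi\circ\tau_\alpha,
\]
where $\alpha\in\kil^1(M,\nabla)$, $\pi\in\X^2_c(M,\nabla)$, $F$ is a linear structure on $(M,\nabla)$, and $f\colon(F^*,\nabla^\vee)\to(M',\nabla')$ is an affine diffeomorphism.
\end{customthm}

In particular, two connections have isometric Patterson-Walker metrics if and only if they are dual to each other, up to isomorphism. Dual connections need not be isomorphic, even locally (Example~\ref{ex:R3}). If $M$ is compact, the factor $\Lambda_F$ disappears and the other three are unique. We then obtain the group version of \eqref{eq:Killing} (Corollary~\ref{cor:compact}), a bijection
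\[
\Aff(M,\nabla)\times\X^2_c(M,\nabla)\times\kil^1(M,\nabla)\overset{\sim}{\longrightarrow}\mathrm{Isom}(T^*M,g_\nabla).
\]
For general $M$, we find the optimal bound on the ambiguity in the connection.

\begin{customthm}{\ref{thm:count}}
At most $2^{n-1}$ pairwise non-isomorphic connected $n$-manifolds with torsion-free connection can have isometric Patterson-Walker metrics. The bound is attained for every $n\geq1$.
\end{customthm}

Local isometries bring nothing new. Each of them is, near any point, a restriction of a global isometry between the metrics of suitably extended connections (Theorem~\ref{thm:local}). The same method removes the fibre-preserving hypothesis from the description of local isometries of modified metrics (Theorem~\ref{thm:modified}). Finally, Theorem~\ref{thm:conformal} gives all conformal diffeomorphisms between Patterson-Walker metrics, and is the finite counterpart of \cite[Thm.~3]{HSSTZ}. We do not treat local conformal maps or global isometries of modified metrics.

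The proof of Theorem~\ref{thm:main} takes \eqref{eq:Killing} as its starting point. An isometry provides a second Euler vector field on $T^*M$, and hence a second $3$-grading. In Section~\ref{sec:algebra}, we show that two inner $3$-gradings of any finite-dimensional real Lie algebra can be made to commute by one exponential of degree $1$ and one of degree $-1$. Commuting Euler vector fields are then handled with the approach to vector bundles of Grabowski and Rotkiewicz \cite{GR}.

\medskip
\textbf{Notation and conventions.} Manifolds are smooth and connected, and $n=\dim M\geq 1$. A connection on a manifold is always a torsion-free connection on its tangent bundle. An isometry is a diffeomorphism unless it is called local. As in \cite{MR}, $\Upsilon^2(M)$ and $\Upsilon^2(M,F)$ denote the symmetric $2$-forms with values in $\R$ and in a vector bundle $F$. In coordinates, we write them as quadratic forms and sum over repeated indices. The Euler vector field of $\pr\colon T^*M\to M$ is $E_M=p_i\partial_{p_i}$, or just $E$.

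\section{The Patterson-Walker metric and its Euler vector field}

\subsection{Killing vector fields and their flows}

Formula \eqref{eq:PW} says that a curve $\zeta(t)$ in $T^*M$ over a curve $c(t)$ in $M$ satisfies
\begin{equation}\label{eq:curve}
\tfrac12\, g_\nabla(\dot\zeta,\dot\zeta)=\la\nabla_t\zeta,\dot c\ra=\frac{\dif}{\dif t}\la\zeta,\dot c\ra-\la\zeta,\nabla_t\dot c\ra .
\end{equation}
For a $1$-form $\alpha$, let $\tau_\alpha(\zeta)\coloneqq\zeta+\alpha$ and $(\nabla^s\alpha)(Y,Y)\coloneqq2(\nabla_Y\alpha)(Y)$. For a diffeomorphism $f\colon M\to M'$, let $\hat f(\zeta)\coloneqq\zeta\circ(\dif f)^{-1}$. By \eqref{eq:curve},
\begin{equation}\label{eq:natural}
\tau_\alpha^*g_\nabla=g_\nabla+\pr^*\nabla^s\alpha,\qquad\hat f^*g_{\nabla'}=g_{f^*\nabla'}.
\end{equation}

The \textbf{vertical lift} $\alpha\vl$ is the generator of $\tau_{t\alpha}$. The \textbf{complete lift} $X^c$ of a vector field $X$ generates the cotangent lift of the flow of $X$. The \textbf{horizontal lift} $\pi^h$ of a bivector field $\pi$ is, at $\zeta\in T^*M$, the $\nabla$-horizontal vector over $\pi(\zeta)$.

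We write $\kil^1(M,\nabla)$ for the $1$-forms with $\nabla^s\alpha=0$, and $\aff(M,\nabla)$ and $\Aff(M,\nabla)$ for the affine vector fields and diffeomorphisms. We write $\X^2(M,\nabla)$ for the parallel bivector fields $\pi$ such that $\la\beta,R_\nabla(Y,\pi(\beta))Y\ra=0$ for all vectors $Y$ and covectors $\beta$.

\begin{theorem}[{\cite[Thm.~4]{HSSTZ}, \cite[Sec.~5.4]{MR}}]\label{thm:known}
The Lie algebra of Killing vector fields for $g_\nabla$ is
\[
\mathfrak g=\{\alpha\vl\mid\alpha\in\kil^1(M,\nabla)\}\oplus\{X^c\mid X\in\aff(M,\nabla)\}\oplus\{\pi^h\mid\pi\in\X^2(M,\nabla)\}.
\]
\end{theorem}

Counting powers of $p$ shows that $\ad E$ acts on these summands by $-1$, $0$ and $1$.

Let $\pi\in\X^2(M,\nabla)$. An integral curve $\zeta(t)$ of $\pi^h$ is parallel along a curve $c$ with $\dot c=\pi(\zeta)$, so $c$ is a geodesic. Hence $\pi^h$ is complete if and only if the geodesics tangent to the image of $\pi$ are complete. We denote the set of such $\pi$ by $\X^2_c(M,\nabla)$. The time-one flow $\sigma_\pi$ transports $\zeta$ parallelly along $t\mapsto\exp(t\pi(\zeta))$, $0\leq t\leq 1$.

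\subsection{Patterson-Walker structures}

From \eqref{eq:PW}, we have $L_Eg_\nabla=g_\nabla$, and $g_\nabla(E,\cdot)=p_i\dif x^i$ is the canonical $1$-form.

\begin{definition}
A \textbf{Patterson-Walker structure} on a pseudo-Riemannian manifold $(N,g)$ is the Euler vector field $E$ of a vector bundle structure $N\to M$ such that $L_Eg=g$.
\end{definition}

The next proposition justifies the name. For a related local characterization by means of a homothety, see \cite[Prop.~2.1]{HSSTZ}.

\begin{proposition}\label{prop:structure}
Given a Patterson-Walker structure on $(N,g)$ with base $M$, there are a connection $\nabla$ on $M$ and a vector bundle isomorphism $N\to T^*M$ over the identity that takes $g$ to $g_\nabla$.
\end{proposition}

\begin{proof}
Take coordinates $x^i$ on $M$ and linear fibre coordinates $z_a$. The coefficients of $\dif z\,\dif z$, $\dif z\,\dif x$ and $\dif x\,\dif x$ in $g$ are smooth and homogeneous in $z$, of degrees $-1$, $0$ and $1$. Therefore,
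\[
g=2P^a_i(x)\,\dif z_a\dif x^i+z_aC^a_{ij}(x)\,\dif x^i\dif x^j .
\]
Non-degeneracy at $z=0$ forces $P$ to be square and invertible. So the $1$-form $g(E,\cdot)=P^a_iz_a\dif x^i$ defines a vector bundle isomorphism $N\to T^*M$, with $p_i=P^a_iz_a$. In the coordinates $(x,p)$, the metric has the form \eqref{eq:PW} for some functions $\Gamma^k_{ij}(x)$. Its difference with the metric of an auxiliary connection $\nabla^0$ is thus $-2p_kT^k_{ij}\dif x^i\dif x^j$ for a global tensor $T\in\Upsilon^2(M,TM)$. We take $\nabla\coloneqq\nabla^0+T$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\Psi$ be an isometry between open subsets of $(T^*M,g_\nabla)$ and $(T^*M',g_{\nabla'})$ with $\Psi^*E_{M'}=E_M$. If $\Psi$ covers a diffeomorphism $f$ between the projections of these subsets, then $f$ is affine and $\Psi=\hat f$. Such an $f$ always exists when $\Psi$ is a global isometry.
\end{lemma}

\begin{proof}
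The map $\Psi$ preserves the canonical $1$-forms, so $\Psi(\zeta)\circ\dif f=\zeta$, that is, $\Psi=\hat f$. By \eqref{eq:natural} and \eqref{eq:PW}, $f^*\nabla'=\nabla$. A global $\Psi$ commutes with multiplication by positive scalars and, by continuity, by zero. Hence it covers a diffeomorphism of the zero sections.
\end{proof}

\section{Legendre duality of connections}\label{sec:duality}

\subsection{Linear structures}

\begin{definition}
A \textbf{linear structure} on $(M,\nabla)$ is a vector bundle structure $M=F\to B$ whose Euler vector field $X_F$ is affine. We then say that $\nabla$ is \textbf{fibrewise linear} on $F$. The rank of $F$ may be any number from $0$ to $n$.
\end{definition}

Fibrewise linear connections also appear in \cite{PSV}. We need the following description.

\begin{lemma}\label{lem:triples}
Fibrewise linear connections $\nabla$ on $F\to B$ correspond bijectively to triples $(\nabla^B,D,A)$, consisting of a connection $\nabla^B$ on $B$, a vector bundle connection $D$ on $F$, and $A\in\Upsilon^2(B,\End F)$. In the splitting $T_yF\cong T_bB\oplus F_b$ given by $D$, a curve $y(t)$ over $\gamma(t)$ has acceleration
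\begin{equation}\label{eq:acc}
\nabla_t\dot y=\big(\nabla^B_t\dot\gamma,\ D_t^2y+A(\dot\gamma,\dot\gamma)y\big).
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $x^i$ on $B$ and linear fibre coordinates $y^a$. Invariance under $y\mapsto e^ty$ means that each Christoffel symbol is homogeneous in $y$. Its degree is the number of upper fibre indices minus the number of lower ones. By smoothness, this holds exactly when the acceleration has components of the form
\begin{equation}\label{eq:acc-coord}
\ddot x^k+\Gamma^k_{ij}(x)\dot x^i\dot x^j,\qquad\ddot y^a+2\theta^a_{ib}(x)\dot x^i\dot y^b+C^a_{ijb}(x)\dot x^i\dot x^jy^b .
\end{equation}
In that case, the zero section is totally geodesic. Let $\nabla^B$ be its induced connection, and $D=\dif+\theta$ the induced connection on its normal bundle $F$. The $D$-vertical part of a vector with components $(u,w)$ is $w+\theta(u)y$. Subtracting $D_t^2y$ from the $D$-vertical part of \eqref{eq:acc-coord} cancels all terms containing $\ddot x$, $\dot y$ or $\ddot y$. What remains is quadratic in $\dot x$ and linear in $y$, and defines $A$. Conversely, for any triple, \eqref{eq:acc} has the form \eqref{eq:acc-coord}, and so defines a fibrewise linear connection.
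\end{proof}

\begin{definition}
The \textbf{dual} of the fibrewise linear connection $\nabla$ with triple $(\nabla^B,D,A)$ is the connection $\nabla^\vee$ on the manifold $F^*$ with triple $(\nabla^B,D^*,A^t)$.
\end{definition}

\subsection{The symmetric Legendre transformation}

The connection $D$ identifies $T^*F$ with $T^*B\oplus F\oplus F^*$, where $(\xi,y,q)$ is the covector $(u,w)\mapsto\la\xi,u\ra+\la q,w\ra$ at $y$. In the same way, $D^*$ identifies $T^*F^*$ with $T^*B\oplus F^*\oplus F$.

\begin{definition}
The \textbf{symmetric Legendre transformation} of a linear structure $F$ is
\[
\Lambda_F\colon T^*F\to T^*F^*,\qquad(\xi,y,q)\mapsto(\xi,q,y).
\]
\end{definition}

\begin{remark}
The map $(\xi,y,q)\mapsto(\xi,q,-y)$ is, up to sign conventions, the canonical isomorphism $T^*F\cong T^*F^*$ of Tulczyjew and of Mackenzie and Xu \cite{MX}. It is symplectic and independent of $D$, whereas $\Lambda_F$ depends on $D$. If $F$ has rank zero, then $\nabla^\vee=\nabla$ and $\Lambda_F$ is the identity.
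\end{remark}

\begin{proposition}\label{prop:Legendre}
The map $\Lambda_F$ is an isometry from $g_\nabla$ to $g_{\nabla^\vee}$, and $\Lambda_F^*E_{F^*}=E_F+X_F^c$.
\end{proposition}

\begin{proof}
Let $\zeta=(\xi,y,q)$ be a curve over $\gamma$. By \eqref{eq:curve} and \eqref{eq:acc},
\begin{align*}
\tfrac12\,g_\nabla(\dot\zeta,\dot\zeta)&=\frac{\dif}{\dif t}\big(\la\xi,\dot\gamma\ra+\la q,D_ty\ra\big)-\la\xi,\nabla^B_t\dot\gamma\ra-\la q,D_t^2y+A(\dot\gamma,\dot\gamma)y\ra\\
&=\la\nabla^B_t\xi,\dot\gamma\ra+\la D^*_tq,D_ty\ra-\la q,A(\dot\gamma,\dot\gamma)y\ra .
\end{align*}
The last line is unchanged when $(y,D,A)$ and $(q,D^*,A^t)$ are exchanged, so $\Lambda_F$ is an isometry. The flows of $E_F$, $X_F^c$ and $\Lambda_F^*E_{F^*}$ send $(\xi,y,q)$ to $(e^t\xi,y,e^tq)$, $(\xi,e^ty,e^{-t}q)$ and $(e^t\xi,e^ty,q)$, respectively. This gives the second claim.
\end{proof}

\begin{example}\label{ex:R3}
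By \eqref{eq:acc-coord}, the $2$-form $\tr R_\nabla$ equals $\dif(\Gamma^k_{ik}\dif x^i+\tr\theta)$, and passing to $\nabla^\vee$ changes the sign of $\tr\theta$. Let $F$ be the trivial line bundle over $\R^2$, with coordinates $(x^1,x^2)$ on the base. Let $\Gamma^1_{11}=x^2$ be the only non-zero Christoffel symbol of $\nabla^B$, and take $\theta=-x^2\dif x^1$ and $A=0$. Then
\[
\tr R_\nabla=0,\qquad\tr R_{\nabla^\vee}=2\,\dif x^2\wedge\dif x^1 .
\]
These two connections on $\R^3$ are nowhere locally isomorphic, but their Patterson-Walker metrics are globally isometric.
\end{example}

Legendre transformations account for all pairs of commuting Patterson-Walker structures. The symplectic counterpart of this fact is in \cite[Sec.~6]{GR}.

\begin{proposition}\label{prop:commuting}
Let $E'$ be a Patterson-Walker structure on $(T^*M,g_\nabla)$ with $[E,E']=0$. Then $E'=E+X_F^c$ for a linear structure $F$ on $(M,\nabla)$. If $E'=\Psi^*E_{M'}$ for an isometry $\Psi$ onto $(T^*M',g_{\nabla'})$, then $\Psi=\hat f\circ\Lambda_F$ for an affine diffeomorphism $f\colon(F^*,\nabla^\vee)\to(M',\nabla')$.
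\end{proposition}

\begin{proof}
The vector field $E'-E$ is Killing and commutes with $E$. By Theorem~\ref{thm:known}, it equals $X^c$ for some $X\in\aff(M,\nabla)$. Thus $E'$ is tangent to the zero section $M$, where it restricts to $X$. As $M$ is closed, it is invariant under multiplication by all scalars $t\geq0$ of the vector bundle structure given by $E'$. A submanifold of a vector bundle with this property is a vector subbundle over a submanifold of the base \cite[Thm.~2.3]{GR}. Hence $X$ is the Euler vector field of a vector bundle structure $F$ on $M$.

By Proposition~\ref{prop:Legendre}, the isometry $\Psi\circ\Lambda_F^{-1}$ pulls $E_{M'}$ back to $E_{F^*}$, so Lemma~\ref{lem:lift} applies to it.
\end{proof}

\section{Pairs of $3$-gradings}\label{sec:algebra}

Let $\h$ be a finite-dimensional real Lie algebra. We call $E\in\h$ a \textbf{grading element} if $(\ad E)^3=\ad E$. Then $\h=\h_{-1}\oplus\h_0\oplus\h_1$, where $\h_j$ is the $j$-eigenspace of $\ad E$, and $\h_{\pm1}$ are abelian. We abbreviate $e^a\coloneqq\exp(\ad a)$. The action of these automorphisms on grading elements is studied in \cite{BN}.

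\begin{lemma}\label{lem:abelian}
Let $E_1,E_2$ be grading elements. Let $\fn$ be an abelian subalgebra that is normalized by both and contains $z\coloneqq[E_1,E_2]$. Then $[e^cE_1,E_2]=0$ for some $c\in\fn$.
\end{lemma}

\begin{proof}
The operators $T_i\coloneqq\ad E_i|_\fn$ commute, because $\ad z$ vanishes on $\fn$. Since $z$ lies in the image of $\ad E_i$, we have $T_i^2z=z$. For $c\coloneqq-T_1T_2z$, we get
\[
e^cE_1=E_1-T_1c=E_1+T_2z,\qquad[e^cE_1,E_2]=z-T_2^2z=0.\qedhere
\]
\end{proof}

The following result is in the spirit of the conjugacy theorems for split tori. Its semisimple case is modelled on the fact that two parabolic subgroups share a maximal split torus \cite{BT}. For us, the point is the precise form of the conjugating element.

\begin{proposition}\label{prop:algebra}
Let $E,E'\in\h$ be grading elements, and let $\h_j$ be the eigenspaces of $\ad E$. There are $a\in\h_{-1}$ and $b\in\h_1$ such that $[e^ae^bE,E']=0$.
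\end{proposition}

\begin{proof}
We argue by induction on $\dim\h$, the case $\h=0$ being trivial. We first find $a\in\h_{-1}$, $b\in\h_1$ and an abelian subalgebra $\fn$ such that
\begin{equation}\label{eq:claim}
[e^ae^bE,E']\in\fn,\qquad\text{and }\fn\text{ is normalized by }e^aE,\ e^ae^bE\text{ and }E'.
\end{equation}

If $\h$ has a non-zero abelian ideal $\fn$, this follows from the induction hypothesis for $\h/\fn$, whose eigenspaces are the images of the $\h_j$.

Otherwise, $\h$ is semisimple and its Killing form $\kappa$ is non-degenerate. Let $\h'_j$ be the eigenspaces of $\ad E'$, and put $\fp\coloneqq\h_{-1}\oplus\h_0$ and $\fp'\coloneqq\h'_{-1}\oplus\h'_0$. Since $\kappa$ pairs opposite eigenspaces,
\[
(\h_{-1}+\fp')^\perp=\fp\cap\h'_{-1}.
\]
For $x$ in this intersection, $\ad x$ is nilpotent and preserves the flag $\h_{-1}\subseteq\fp\subseteq\h$. On each successive quotient of the flag, $\ad E$ is a scalar, so $\kappa(E,x)=0$. Hence $E\in\h_{-1}+\fp'$, which means that $e^aE=E+a\in\fp'$ for some $a\in\h_{-1}$. Now \eqref{eq:claim} holds with $b=0$ and $\fn=\h'_{-1}$.

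In both cases, Lemma~\ref{lem:abelian} gives $c\in\fn$ such that $e^ce^ae^bE$ commutes with $E'$. The element $d\coloneqq e^{-a}c$ lies in the abelian subalgebra $e^{-a}\fn$, which is normalized by $E$. So its components $d_j\in\h_j$ lie in that subalgebra too, and commute with each other. Using $e^{d_0}E=E$ and writing $b'\coloneqq e^{d_0}b\in\h_1$, we obtain
\[
e^ce^ae^bE=e^ae^{d_{-1}}e^{d_1}e^{d_0}e^bE=e^{a+d_{-1}}e^{d_1+b'}E,
\]
which has the required form.
\end{proof}

\section{Global isometries}

\subsection{The factorization}

We use a theorem of Palais \cite[Ch.~IV]{Pal}: if a finite-dimensional Lie algebra of vector fields is generated by complete vector fields, then all its elements are complete.

\begin{lemma}\label{lem:move}
Let $E'$ be a Patterson-Walker structure on $(T^*M,g_\nabla)$, and let $\h$ be the Lie algebra generated by $E$ and $E'$. There are $\alpha\in\kil^1(M,\nabla)$ and $\pi\in\X^2_c(M,\nabla)$, with $\alpha\vl,\pi^h\in\h$, such that $(\sigma_\pi\circ\tau_\alpha)_*E'$ commutes with $E$.
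\end{lemma}

\begin{proof}
Since $E'-E$ is Killing, $\h$ lies in the finite-dimensional Lie algebra $\R E\oplus\mathfrak g=\R E'\oplus\mathfrak g$. Euler vector fields are complete, so all elements of $\h$ are complete.

By Theorem~\ref{thm:known}, $E$ is a grading element of $\h$. By Proposition~\ref{prop:structure}, the same theorem applies to $E'$. Take $a$ and $b$ as in Proposition~\ref{prop:algebra}. They have degrees $-1$ and $1$, so $a=\alpha\vl$ and $b=\pi^h$ with $\alpha$ and $\pi$ as in the statement. The time-one flow of $Z\in\h$ acts on $\h$ by pullback as $e^Z$. Therefore, $(\sigma_\pi\circ\tau_\alpha)^*E=e^ae^bE$ commutes with $E'$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\nabla$ and $\nabla'$ be torsion-free connections on connected manifolds $M$ and $M'$. The isometries $(T^*M,g_\nabla)\to(T^*M',g_{\nabla'})$ are exactly the maps
\[
\hat f\circ\Lambda_F\circ\sigma_\pi\circ\tau_\alpha,
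\]
where $\alpha\in\kil^1(M,\nabla)$, $\pi\in\X^2_c(M,\nabla)$, $F$ is a linear structure on $(M,\nabla)$, and $f\colon(F^*,\nabla^\vee)\to(M',\nabla')$ is an affine diffeomorphism.
\end{theorem}

\begin{proof}
Each factor is an isometry, by \eqref{eq:natural}, Theorem~\ref{thm:known} and Proposition~\ref{prop:Legendre}. Conversely, given an isometry $\Phi$, apply Lemma~\ref{lem:move} to $E'\coloneqq\Phi^*E_{M'}$. The isometry $\Psi\coloneqq\Phi\circ(\sigma_\pi\circ\tau_\alpha)^{-1}$ satisfies $[E,\Psi^*E_{M'}]=0$. By Proposition~\ref{prop:commuting}, $\Psi=\hat f\circ\Lambda_F$.
\end{proof}

As a real vector bundle is isomorphic to its dual, we get the following.

\begin{corollary}
The metrics $g_\nabla$ and $g_{\nabla'}$ are isometric if and only if $(M',\nabla')\cong(F^*,\nabla^\vee)$ for a linear structure $F$ on $(M,\nabla)$. In that case, $M$ and $M'$ are diffeomorphic.
\end{corollary}

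\begin{corollary}\label{cor:compact}
Suppose that $(M,\nabla)$ has no linear structure of positive rank, for instance that $M$ is compact. Then every isometry $(T^*M,g_\nabla)\to(T^*M',g_{\nabla'})$ can be written in a unique way as $\hat f\circ\sigma_\pi\circ\tau_\alpha$, with $f\colon(M,\nabla)\to(M',\nabla')$ an affine diffeomorphism, $\pi\in\X^2_c(M,\nabla)$ and $\alpha\in\kil^1(M,\nabla)$. In particular, $g_\nabla$ determines $(M,\nabla)$ up to isomorphism.
\end{corollary}

\begin{proof}
Only uniqueness remains to be shown. The map $\sigma_\pi$ fixes the zero section pointwise. So, for $\Phi=\hat f\circ\sigma_\pi\circ\tau_\alpha$, the preimage of the zero section is the graph of $-\alpha$, and $\Phi\circ\tau_{-\alpha}$ restricts to $f$ on the zero section. Finally, $\pi(\zeta)$ is the velocity of $t\mapsto\pr(\sigma_\pi(t\zeta))$ at $t=0$.
\end{proof}

\begin{remark}
The corollary also applies when $n\geq2$ and the holonomy of $\nabla$ is irreducible. Indeed, by \eqref{eq:acc-coord}, the fibres of a linear structure are tangent to a parallel distribution, and the holonomy is trivial if the rank is $n$.
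\end{remark}

\subsection{The number of connections with a given metric}

\begin{theorem}\label{thm:count}
At most $2^{n-1}$ pairwise non-isomorphic connected $n$-manifolds with torsion-free connection can have isometric Patterson-Walker metrics. The bound is attained for every $n\geq1$.
\end{theorem}

\begin{proof}
Consider such manifolds $(M_j,\nabla_j)$, with $1\leq j\leq r$ and $r\geq2$, and put $M\coloneqq M_1$. Choose isometries $\Phi_j\colon T^*M\to T^*M_j$, with $\Phi_1$ the identity, and let $E_j\coloneqq\Phi_j^*E_{M_j}$.

We can arrange that the $E_j$ commute pairwise. Indeed, suppose that $E_1,\dots,E_{j-1}$ do, and that $E_j$ commutes with $E_1,\dots,E_{i-1}$ for some $i<j$. Lemma~\ref{lem:move}, applied on $T^*M_i$, gives an isometry $\psi$ of $T^*M$ with $[E_i,\psi_*E_j]=0$. It is composed of flows in the Lie algebra generated by $E_i$ and $E_j$, so it preserves $E_1,\dots,E_{i-1}$. After replacing $\Phi_j$ with $\Phi_j\circ\psi^{-1}$, the field $E_j$ commutes with $E_1,\dots,E_i$, and we continue inductively.

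By Proposition~\ref{prop:commuting}, $E_j=E+X_j^c$, where $X_j$ is the Euler vector field of a linear structure $F_j$ on $M$ whose dual is $(M_j,\nabla_j)$. The $X_j$ commute, and they are distinct by Lemma~\ref{lem:lift}. The projections $\rho_j\colon M\to M$ onto the zero sections of the $F_j$ are limits of the flows, so they commute too. Hence any point $m$ in the image of $\rho_1\circ\dots\circ\rho_r$ is a common zero of the $X_j$.

The linearizations of the $X_j$ at $m$ are commuting projections. In a suitable basis, they are diagonal, with diagonals $s_j\in\{0,1\}^n$. An affine vector field is determined by its $1$-jet at a point, so the $s_j$ are distinct. To obtain $r\leq2^{n-1}$, it is enough to rule out $s_i+s_j=(1,\dots,1)$.

Suppose that this equality holds, and let $\phi_t$ be the flow of $Z\coloneqq X_i+X_j$. As $t\to-\infty$, it converges pointwise to $\rho_i\circ\rho_j$. The image of this map is connected, contains $m$, and consists of zeros of $Z$. Since $m$ is an isolated zero, every point flows to $m$. Moreover, $\phi_t$ is affine, so $\phi_t(\exp_mv)=\exp_m(e^tv)$. It follows that $\exp_m$ is defined on all of $T_mM$ and is a diffeomorphism onto $M$, taking the radial vector field to $Z$. By Lemma~\ref{lem:triples} with $B$ a point, $(M,\nabla_1)$ is $\R^n$ with its standard connection. Each $X_l$ is then a linear projection of $\R^n$. So $F_l$ is a product bundle with trivial triple, and its dual is again the standard $\R^n$. This contradicts $r\geq2$.

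For sharpness, fix distinct odd primes $\ell_1,\dots,\ell_{n-1}$. For $\varepsilon\in\{\pm1\}^{n-1}$, let
\[
G_\varepsilon\coloneqq\diag(2,\ell_1^{\varepsilon_1},\dots,\ell_{n-1}^{\varepsilon_{n-1}}),\qquad M_\varepsilon\coloneqq(\R_{>0}\times\R^{n-1})/\la G_\varepsilon\ra,
\]
with the flat connection induced from $\R^n$. On the universal cover of $T^*M_\varepsilon$, the metric is $2\,\dif p\,\dif x+2\,\dif q_a\dif y^a$, and the generator multiplies $y^a$ by $\ell_a^{\varepsilon_a}$ and $q_a$ by $\ell_a^{-\varepsilon_a}$. Exchanging $y^a$ and $q_a$ therefore gives an isometry that reverses the sign $\varepsilon_a$, so all these metrics are isometric. The holonomy group of $M_\varepsilon$ is infinite cyclic, with generators $G_\varepsilon^{\pm1}$. Only $G_\varepsilon$ has the eigenvalue $2$, and its spectrum determines $\varepsilon$. So the $2^{n-1}$ connections are pairwise non-isomorphic.
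\end{proof}

\section{Local isometries}

The flows used above need not be available for an isometry defined on a small open set. We get around this by showing that such an isometry forces the metric to be polynomial in enough directions.

\subsection{A polynomial normal form}

Let $g=g_\nabla+\pr^*S$, with $S\in\Upsilon^2(M)$, be a \textbf{modified Patterson-Walker metric}. Let $\bar\nabla$ be its Levi-Civita connection, $\bar R$ its curvature, and $\V\coloneqq\ker\pr_*$.

For a $1$-form $\alpha$ on $M$, we have $g(\alpha\vl,\cdot)=\pr^*\alpha$ and, by \eqref{eq:natural}, $L_{\alpha\vl}g=\pr^*\nabla^s\alpha$. Comparing symmetric and skew-symmetric parts gives $\bar\nabla\pr^*\alpha=\pr^*\nabla\alpha$, that is,
\begin{equation}\label{eq:pullback}
\bar\nabla_Z\,\alpha\vl=(\nabla_{\pr_*Z}\,\alpha)\vl .
\end{equation}
So $\V$ is parallel and, as a bundle with connection, it is the pullback of $T^*M$. In particular, $\bar\nabla$ induces the standard affine structure on each fibre. For $v,w\in\V$, we obtain
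\begin{equation}\label{eq:Afifi}
\bar R(v,\cdot)w=0,\qquad\bar R(v,w)=0,
\end{equation}
where the second identity follows from pair symmetry, as $\V$ is parallel and isotropic. These identities are classical \cite{PW,Afi}; see also \cite[Sec.~4]{Der}.

Now let $\Phi$ be an isometry from a connected neighbourhood $U$ of $\zeta\in T^*M$ onto an open subset of $T^*M'$, both carrying modified metrics. We use $\Phi$ to regard the vertical distribution $\V'$ of $T^*M'$ as a distribution on $U$. The parallel distribution $\W\coloneqq\V+\V'$ has constant rank, say $n+k$.

\begin{lemma}\label{lem:polynomial}
Near $\zeta$, there are coordinates $(x,\xi,y,q)$, with $x$ in a ball $B\subseteq\R^{n-k}$, $\xi\in\R^{n-k}$ and $y,q\in\R^k$, that have the following properties.
\begin{enumerate}
\item $\V$ is spanned by $\partial_\xi,\partial_q$, and $\V'$ by $\partial_\xi,\partial_y$. On each leaf of $\W$, the coordinates $(\xi,y,q)$ are affine for $\bar\nabla$.
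\item The coefficients of $g$ are polynomial in $(\xi,y,q)$. Give $x,q,y,\xi$ and their differentials the bidegrees $(0,0),(1,0),(0,1),(1,1)$. Then $g=g^{11}+g^{10}+g^{01}+g^{00}$, where $g^{ij}$ has bidegree $(i,j)$.
\item Both $g$ and $g^{11}$ extend polynomially to metrics on $\tilde N\coloneqq B\times\R^{n+k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leaves of $\W$ are totally geodesic. Among three vectors, each taken from $\V$ or $\V'$, two come from the same distribution. So the leaves are flat, by \eqref{eq:Afifi} for $\V$ and $\V'$. Take a small ball $B$ through $\zeta$, complementary to $\W$. Along $B$, take a frame of $\V\cap\V'$ and complete it to a frame of $\V'$ and to a frame of $\V$. Together, these vectors form a frame of $\W|_B$. The exponential map of $\W|_B$ gives coordinates $(x,\xi,y,q)$ on a small box. The fields $\partial_\xi,\partial_y,\partial_q$ are parallel along the leaves, which proves (1).

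The functions $(x,y)$ descend to coordinates on $M$. On each fibre of $T^*M$, both $(\xi,q)$ and the momenta conjugate to $(x,y)$ are affine coordinates. So these momenta are affine functions of $(\xi,q)$, with coefficients depending on $(x,y)$. Substitute them into \eqref{eq:PW}. A coefficient of $g$ is then zero, independent of $(\xi,q)$, or affine in $(\xi,q)$, according to whether two, one or none of its two differentials are among $\dif\xi,\dif q$. Using $M'$, the same holds with $y$ in place of $q$. A function that is affine in $(\xi,q)$ and also in $(\xi,y)$ is a combination of $1,\xi_i,y^a,q_a,y^aq_b$, with coefficients depending on $x$. This proves (2).

It also shows that
\begin{equation}\label{eq:leading}
g=2P^i_j(x)\,\dif\xi_i\dif x^j+2Q^a_b(x)\,\dif q_a\dif y^b+(\text{terms in }\dif x\,\dif x,\ \dif x\,\dif y,\ \dif x\,\dif q),
\end{equation}
and that $g^{11}$ has the same form, with the same $P$ and $Q$. The determinant of such a form is $\pm(\det P\det Q)^2$. It depends only on $x$, which gives (3).
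\end{proof}

\begin{remark}
If some $\pi\in\X^2(M,\nabla)$ is non-degenerate, then $\nabla$ is flat. This sharpens the Ricci-flatness observed in \cite[Sec.~5.4]{MR}. Indeed, $\sigma_\pi$ is defined near any point of the zero section, where it takes $\V$ to a complement of $\V$. So $k=n$, and $g_\nabla$ is flat near that point. By \eqref{eq:pullback}, so is $\nabla$.
\end{remark}

\subsection{Extension to a global isometry}

\begin{theorem}\label{thm:local}
Let $\Phi$ be an isometry between open subsets of $(T^*M,g_\nabla)$ and $(T^*M',g_{\nabla'})$, defined near $\zeta$. There are affine open embeddings $j$ and $j'$ of neighbourhoods of $\pr(\zeta)$ and $\pr(\Phi(\zeta))$ into manifolds with connection $(\tilde M,\tilde\nabla)$ and $(\tilde M',\tilde\nabla')$, such that $\hat{j'}\circ\Phi\circ\hat j^{-1}$ agrees near $\hat j(\zeta)$ with a global isometry $T^*\tilde M\to T^*\tilde M'$. It is therefore given by the formula of Theorem~\ref{thm:main}.
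\end{theorem}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:polynomial}. As $E$ is a radial vector field on each fibre of $T^*M$,
\[
E=(\xi_i-\xi^0_i)\partial_{\xi_i}+(q_a-q^0_a)\partial_{q_a}
\]
for some functions $\xi^0,q^0$ of $(x,y)$. Being a homothety, $E$ preserves $\bar\nabla$. It is tangent to the leaves of $\W$, so it restricts to an affine vector field on each of them. Hence $\xi^0$ and $q^0$ are affine in $y$, and $E$ extends polynomially to $\tilde N$.

The extension is the Euler vector field of the vector bundle $\tilde N\to\tilde M\coloneqq B\times\R^k$ with base coordinates $(x,y)$ and linear fibre coordinates $(\xi-\xi^0,q-q^0)$. The identity $L_Eg=g$ is polynomial in $(\xi,y,q)$, so it holds on all of $\tilde N$. Proposition~\ref{prop:structure} now gives a connection $\tilde\nabla$ and a global isometry $J\colon\tilde N\to T^*\tilde M$. By Lemma~\ref{lem:lift}, the restriction of $J$ to the coordinate box in $T^*M$ is the cotangent lift of $j\coloneqq(x,y)$, and $j$ is affine.

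The same argument for $\Phi^*E_{M'}$ gives a global isometry $J'\colon\tilde N\to T^*\tilde M'$, which equals $\hat{j'}\circ\Phi$ on the box for an affine embedding $j'$. The required isometry is $J'\circ J^{-1}$.
\end{proof}

\subsection{Modified metrics}

Let $\nabla^F$ be a fibrewise linear connection on $F\to B$. Take $s\in\Upsilon^2(B,F)$, $s'\in\Upsilon^2(B,F^*)$ and $S_0\in\Upsilon^2(B)$. On $T^*F\cong T^*B\oplus F\oplus F^*$, consider
\begin{equation}\label{eq:model}
g_{\nabla^F}+\la q,s\ra+\la s',y\ra+S_0 .
\end{equation}
This is the modified metric of the connection $\nabla^F-\frac12s$ and the form $\la s',y\ra+S_0$. By Proposition~\ref{prop:Legendre}, $\Lambda_F$ takes it to the modified metric on $T^*F^*$ of the connection $(\nabla^F)^\vee-\frac12s'$ and the form $\la q,s\ra+S_0$.

\begin{theorem}\label{thm:modified}
Near any point, a local isometry between modified Patterson-Walker metrics can be written as $\Psi'\circ\Lambda_F\circ\Psi$. Here, $\Lambda_F$ acts on a metric \eqref{eq:model}, and each of $\Psi,\Psi'$ is a local isometry of the form $\hat f\circ\tau_\beta$, with $f$ a local affine diffeomorphism and $\beta$ a $1$-form.
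\end{theorem}

\begin{proof}
In Lemma~\ref{lem:polynomial}, $g^{10}$ is a combination of $\dif q\,\dif x$ and $q\,\dif x\,\dif x$, with coefficients depending on $x$. The same holds for $g^{01}$, with $y$ in place of $q$. As $P$ is invertible in \eqref{eq:leading}, we can remove the $\dif q\,\dif x$ and $\dif y\,\dif x$ terms of $g^{10}+g^{01}$ by adding to $\xi$ a suitable linear function of $(y,q)$, with coefficients depending on $x$. The properties in the lemma persist, and $g-g^{11}$ becomes a form in $\dif x\,\dif x$ with coefficients affine in $(y,q)$.

The fields $\xi_i\partial_{\xi_i}+q_a\partial_{q_a}$ and $\xi_i\partial_{\xi_i}+y^a\partial_{y^a}$ are commuting Patterson-Walker structures on $(\tilde N,g^{11})$. By Propositions~\ref{prop:structure} and~\ref{prop:commuting}, $(\tilde N,g^{11})\cong(T^*F,g_{\nabla^F})$, where $F=B\times\R^k$ has coordinates $(x,y)$ and $\nabla^F$ is fibrewise linear. Under this identification, the $F^*$-component of a point is $Q^a_b(x)q_a$. So $g$ takes the form \eqref{eq:model}, and $\V,\V'$ become the vertical distributions of the projections to $F$ and $F^*$. Thus $\Phi=\Psi'\circ\Lambda_F\circ\Psi$ for fibre-preserving local isometries $\Psi$ and $\Psi'$.

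Such isometries have the stated form, as in \cite[Sec.~4]{Der}. Indeed, after composing one with a cotangent lift, we may assume that it covers the identity. It then preserves every $\alpha\vl=g^{-1}(\pr^*\alpha)$, so it is locally a translation. By \eqref{eq:natural}, translations do not change the connection.
\end{proof}

\section{Conformal diffeomorphisms}

In this section, $n\geq2$, and conformal factors are positive. For a function $u$ on $M$, set
\[
\nabla^u_XY\coloneqq\nabla_XY+\tfrac12\big((Xu)Y+(Yu)X\big),\qquad\mu_u(\zeta)\coloneqq e^u\zeta .
\]
The connection $\nabla^u$ is projectively equivalent to $\nabla$. From \eqref{eq:curve}, we recover the transformation rule underlying \cite{HSSTZ}:
\begin{equation}\label{eq:projective}
\mu_u^*\,g_{\nabla^u}=e^ug_\nabla .
\end{equation}

For connections preserving a volume form, the next lemma is contained in \cite[Thm.~3]{HSSTZ}, where the vector fields of degree $1$ are also described by bivector fields on $M$.

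\begin{lemma}\label{lem:conformal}
The field $E$ is a grading element of the finite-dimensional Lie algebra $\mathfrak c$ of conformal vector fields for $g_\nabla$, and $\mathfrak c_{-1}=\{\alpha\vl\mid\alpha\in\kil^1(M,\nabla)\}$.
\end{lemma}

\begin{proof}
In dimension $2n\geq4$, a conformal vector field is determined by its $2$-jet at a point \cite{Kob}. Take natural coordinates $z=(x,p)$ centred at a point $o$ of the zero section. The field $E$ is linear and diagonal in these coordinates. So $\ad E$ is diagonalizable on $2$-jets at $o$, and hence on $\mathfrak c$.

The lowest-order Taylor term of an eigenvector is an eigenvector with the same eigenvalue, and it is conformal for the flat metric $g_o=2\,\dif p_i\dif x^i$. It is thus constant, linear, or equal to $2g_o(c,z)z-g_o(z,z)c$ for a constant vector $c$. In each case, the eigenvalue lies in $\{-1,0,1\}$.

A smooth vector field of degree $-1$ has the form $\alpha\vl$. The form $L_{\alpha\vl}g_\nabla=\pr^*\nabla^s\alpha$ is degenerate, so it is a multiple of $g_\nabla$ only when it vanishes.
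\end{proof}

\begin{theorem}\label{thm:conformal}
For $n\geq2$, the conformal diffeomorphisms $(T^*M,g_\nabla)\to(T^*M',g_{\nabla'})$ are exactly the maps
\[
\mu_{u'}^{-1}\circ\hat f\circ\Lambda_F\circ\mu_u\circ\sigma\circ\tau_\alpha .
\]
Here, $\alpha\in\kil^1(M,\nabla)$, $\sigma$ is the time-one flow of a complete element of $\mathfrak c_1$, $u$ and $u'$ are functions on $M$ and $M'$, $F$ is a linear structure on $(M,\nabla^u)$, and $f\colon(F^*,(\nabla^u)^\vee)\to(M',(\nabla')^{u'})$ is an affine diffeomorphism.

In particular, if $M$ is compact, the two metrics are conformally diffeomorphic if and only if $(M',\nabla')\cong(M,\nabla^u)$ for some function $u$.
\end{theorem}

\begin{proof}
All the factors are conformal. Conversely, let $\Phi$ be a conformal diffeomorphism. By Lemma~\ref{lem:conformal}, $E$ and $\Phi^*E_{M'}$ are grading elements of $\mathfrak c$, and both are complete. The proof of Lemma~\ref{lem:move} then gives $\alpha$ and $\sigma$ such that, for $\Psi\coloneqq\Phi\circ(\sigma\circ\tau_\alpha)^{-1}$, the field $E'\coloneqq\Psi^*E_{M'}$ commutes with $E$.

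Write $\Psi^*g_{\nabla'}=e^wg_\nabla$. Then $L_Eg_\nabla=g_\nabla$ and $L_{E'}g_\nabla=(1-E'w)g_\nabla$. As the two Lie derivatives commute, $E(E'w)=0$. Let $\rho,\rho'\colon T^*M\to T^*M$ be the projections onto the zero sections of the two vector bundle structures. Integrating along both flows, for times from $-\infty$ to $0$, we get
\[
w=w\circ\rho-(w\circ\rho-w)\circ\rho' .
\]
The function $w\circ\rho$ is the pullback of a function $u$ on $M$. The function $(w\circ\rho-w)\circ\rho'$ is the pullback by $\pr\circ\Psi$ of a function $u'$ on $M'$. So $\Psi^*(e^{u'}g_{\nabla'})=e^ug_\nabla$.

By \eqref{eq:projective}, $\Psi_0\coloneqq\mu_{u'}\circ\Psi\circ\mu_u^{-1}$ is an isometry between the Patterson-Walker metrics of $\nabla^u$ and $(\nabla')^{u'}$. The maps $\mu_u$ and $\mu_{u'}$ preserve the Euler vector fields, so $[E,\Psi_0^*E_{M'}]=0$. By Proposition~\ref{prop:commuting}, $\Psi_0=\hat f\circ\Lambda_F$.

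If $M$ is compact, then $F$ has rank zero, and $f^*\nabla'=\nabla^{u-u'\circ f}$.
\end{proof}

\end{document}
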